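\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\NP}{{\normalfont\textsc{Np}}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ch}{\mathtt{c}}

\title{Verification of Flat FIFO Machines: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Finkel and Praveen showed that reachability, non-termination, unboundedness and their main variants are \NP-complete for flat FIFO machines. Their proof rests on the theory of multi-head pushdown automata, supplemented by separate arguments for infinite runs and for unbounded channels. We give a short, self-contained proof. If a path retrieves a wrong letter, then it first does so shortly after the sender or the receiver has entered a new loop or path segment. Hence polynomially many letter comparisons suffice, and they can be written down directly in linear arithmetic. All the \NP{} upper bounds follow from this one formula. With a greedy choice of losses, it also gives the \NP-completeness of reachability for flat lossy and front-lossy machines.
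\end{abstract}

\section{Introduction}

\subsection*{FIFO machines}
A FIFO machine is a finite automaton that sends letters to unbounded queues and retrieves letters from them. Such machines model asynchronous protocols, and they can simulate Turing machines~\cite{BZ83}. One way around undecidability is to study \emph{flat} machines, in which no state lies on two loops. The effect of iterating a loop can be computed symbolically~\cite{BGWW97,BH99}, and this makes reachability decidable for flat machines. Its complexity is less evident, because a shortest run to a target can be exponentially long.

\subsection*{Flat FIFO machines}
Esparza, Ganty and Majumdar~\cite{EGM12} proved that control-state reachability is \NP-complete for flat FIFO machines. They encode each channel by a two-head pushdown automaton. Modulo a bounded expression, this automaton is converted to an ordinary pushdown automaton, then to a context-free grammar, and finally to an existential Presburger formula for the Parikh image of the grammar~\cite{VSS05}.

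Finkel and Praveen~\cite{FP20} extended the result to the other usual verification problems, using~\cite{EGM12} as a subroutine. For infinite runs, they solve the word equation $x^\omega=wy^\omega$, characterize the infinitely iterable loops, and test the characterization with a gadget that has extra channels. For unbounded channels, they compare rational and integer linear programs. For lossy channels, they modify the two-head automata. Schnoebelen~\cite{Sch21} independently treated lossy channels by backward analysis and compressed words.

\subsection*{Contributions}
We reprove the main theorem of~\cite{FP20} in full (Theorem~\ref{thm:main}). The central step is a five-line observation on the first difference between two products of powers (Lemma~\ref{lem:first}). It yields an explicit formula for the numbers of loop iterations in a run, and each \NP{} upper bound is a simple question about that formula. No auxiliary automata, grammars, compressed words or characterization of iterable loops are needed. The only results we import are that integer programming is in \NP{} (which~\cite{EGM12,FP20} also need), Dickson's lemma, and the \NP-hardness of SAT. Section~\ref{sec:lossy}, on which the main theorem does not depend, derives the lossy results of~\cite{FP20} from the same formula.

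The ingredients are classical, and the contribution is to show that they suffice. Lemma~\ref{lem:first} is a weak form of the periodicity argument of Fine and Wilf~\cite{FW65}. Equations between products of powers have been solved in \NP{} by heavier means, in the more general setting of graph groups~\cite{LZ16}, and they are translated to arithmetic in string solving~\cite{AAC17}. Checking a counter only in the first and last iterations of a loop is standard for flat counter machines (see, e.g.,~\cite{DDS15}). Witnessing unboundedness by two comparable vectors goes back to Karp and Miller~\cite{KM69}. Our lower bound is a variant of the SAT reductions in~\cite{EGM12,FP20,Sch21}, and greedy matching and its periodicity are used, in the backward direction, in~\cite{Sch21}.

\section{Preliminaries}

For a word $u$, we write $|u|$ for its length, $|u|_a$ for its number of letters $a$, and $u[h]$ for its letter at position $h$. Positions start at $0$. The empty word is $\epsilon$.

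\subsection*{FIFO machines}
\begin{defi}
A \emph{FIFO machine} $S=(Q,F,M,\Delta)$ consists of finite sets of control states, channels, letters and transitions. A transition $q\xrightarrow{\theta}q'$ carries an \emph{action} $\theta$, which is $\ch!a$, $\ch?a$ or $\mathsf{nop}$, where $\ch\in F$ and $a\in M$.
\end{defi}

A \emph{configuration} is a pair $(q,\w)$ with $q\in Q$ and $\w\colon F\to M^*$. The \emph{send} $\ch!a$ appends $a$ to $\w(\ch)$. The \emph{retrieval} $\ch?a$ requires $\w(\ch)$ to begin with $a$, and removes that letter. The action $\mathsf{nop}$ leaves the channels unchanged. A word of actions is \emph{fireable} from $\w$ if its actions can be performed in order, starting from $\w$. We treat a path of $S$ as a word of actions when convenient, and a \emph{run} is the execution of a fireable path. We write $x^\sigma_\ch$ and $y^\sigma_\ch$ for the words that $\sigma$ retrieves from $\ch$ and sends to $\ch$, respectively.

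In the following problems, the input is $S$, an initial configuration $(q_0,\w_0)$, and whichever of $q,\w,\ch,a$ the question mentions. Channel contents are written out in full.
\begin{itemize}
\item \emph{Reachability} (\emph{control-state reachability}): does some run from $(q_0,\w_0)$ visit $(q,\w)$ (respectively $q$)?
\item \emph{Repeated reachability} (\emph{repeated control-state reachability}): does some run from $(q_0,\w_0)$ visit $(q,\w)$ (respectively $q$) infinitely often?
\item \emph{Non-termination}: does $(q_0,\w_0)$ have an infinite run?
\item \emph{Unboundedness}: are infinitely many configurations reachable?
\item \emph{Channel-unboundedness} (\emph{letter-channel-unboundedness}): is the number of letters (respectively of letters $a$) in $\ch$ unbounded over the reachable configurations?
\end{itemize}
Finally, \emph{cyclicity} asks whether a non-empty run leads from a given configuration $(q,\w)$ back to itself.

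\subsection*{Flat machines}
A \emph{loop} is a non-empty cycle of transitions with pairwise distinct source states. Loops that use different transitions are different, even if they visit the same states. The machine is \emph{flat} if no state lies on two loops. We then write $\ell_q$ for the loop through $q$, read from $q$, if there is one.

A \emph{path schema} is a path $\sigma_1\cdots\sigma_k$ with $k\le 2|Q|$, in which each factor $\sigma_i$ is either a single transition or a \emph{starred} loop. A vector $\n\in\Nat^k$ is \emph{admissible} if all $n_i\ge1$, and $n_i=1$ whenever $\sigma_i$ is not starred. The path $\sigma_1^{n_1}\cdots\sigma_k^{n_k}$ is then an \emph{instance} of the schema. There are finitely many path schemas, each of polynomial size.

\begin{lem}\label{lem:paths}
In a flat machine, every non-empty path from $q$ to $q$ is a power of $\ell_q$, and every finite path is an instance of a path schema.
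\end{lem}
\begin{proof}
Every transition of a closed path lies on a loop. By flatness, at most one transition leaving a given state lies on a loop. So a closed path at $q$ can only follow $\ell_q$.

Now cut an arbitrary finite path at its last visit to its first state $q$. The part before the cut is empty or a power of $\ell_q$. The part after it, if non-empty, consists of one transition and a path that avoids $q$. Repeat on that path. This stops after at most $|Q|$ steps.
\end{proof}

\subsection*{Linear arithmetic}
By a \emph{formula} we mean an existential Presburger formula. It is built with $\land$, $\lor$ and $\exists$ from linear equations and inequalities with integer coefficients, and its variables range over $\Nat$. We use two classical facts. Deciding whether an integer system $A\z=\mathbf b$ has a solution in $\Nat^d$ is in \NP~\cite{Pap81}. Every infinite sequence $\z_1,\z_2,\ldots$ in $\Nat^d$ has indices $s<t$ with $\z_s\le\z_t$ componentwise (Dickson's lemma~\cite{Dic13}).

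\begin{lem}\label{lem:arith}
Given a formula $\phi$, a linear form $f$ in its free variables, and a set $I$ of its free variables, the following questions are in \NP.
\begin{enumerate}
\item[(i)] Does $\phi$ have a solution?
\item[(ii)] Can the variables in $I$ be fixed so that $f$ is unbounded above on the remaining solutions of $\phi$?
\end{enumerate}
\end{lem}
\begin{proof}
Rename the bound variables apart, guess one side of each disjunction, drop the quantifiers and add slack variables. This produces one of finitely many systems $A\z=\mathbf b$, whose solutions together project onto those of $\phi$. Part (i) follows.

The answer to (ii) is yes iff one of these systems has solutions $\z,\z'$ with
\[
\z\le\z',\qquad \z|_I=\z'|_I,\qquad f(\z)<f(\z').
\]
Indeed, given such a pair, $f$ is unbounded on the solutions $\z+m(\z'-\z)$, $m\in\Nat$. Conversely, if the answer is yes, then one system has an infinite sequence of solutions that agree on $I$ and along which $f$ strictly increases, and Dickson's lemma supplies the pair. The existence of $\z,\z'$ is an instance of (i).
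\end{proof}

\section{Complexity of Verification Problems for Flat FIFO Machines}

In this section we describe the fireable instances of a path schema by a formula. We then deduce the upper bounds and prove matching lower bounds. The starting point is the FIFO rule itself.

\begin{lem}\label{lem:fire}
A finite word of actions $\rho$ is fireable from empty channels iff, for every channel $\ch$,
\begin{enumerate}
\item[(a)] every prefix of $\rho$ has at least as many sends as retrievals on $\ch$, and
\item[(b)] $x^\rho_\ch$ is a prefix of $y^\rho_\ch$.
\end{enumerate}
\end{lem}
\begin{proof}
The $h$-th retrieval on $\ch$ can only take the $h$-th message sent to $\ch$. Condition (a) says that this message has already been sent, and (b) says that it is the expected letter.
\end{proof}

Condition (b) compares two words that may be very long. The next lemma shows that few of their positions matter.

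\begin{lem}[First difference]\label{lem:first}
Let $X=x_1^{n_1}\cdots x_k^{n_k}$ and $Y=y_1^{n_1}\cdots y_k^{n_k}$, where all the words $x_i,y_i$ have length at most $N$. Let
\[
\alpha_i=\sum_{j<i}n_j|x_j|\qquad\text{and}\qquad\beta_i=\sum_{j<i}n_j|y_j|
\]
be the positions at which the blocks $x_i^{n_i}$ and $y_i^{n_i}$ begin. If $X[h]\ne Y[h]$ for some $h<\min(|X|,|Y|)$, then the least such $h$ belongs to
\[
H=\{\alpha_i+d,\ \beta_i+d \mid 1\le i\le k,\ 0\le d<N^2\}.
\]
\end{lem}
\begin{proof}
Say that $h$ lies in the block $x_i^{n_i}$ of $X$ and in the block $y_j^{n_j}$ of $Y$. The number $p=|x_i|\,|y_j|$ is a period of both blocks, and $1\le p\le N^2$. If $h\notin H$, then $h-p\ge\alpha_i$ and $h-p\ge\beta_j$, so $h-p$ lies in the same two blocks. Hence $X[h-p]=X[h]\ne Y[h]=Y[h-p]$, which contradicts the minimality of $h$.
\end{proof}

\begin{prop}\label{prop:formula}
Given words of actions $\sigma_1,\ldots,\sigma_k$, one can compute in polynomial time a formula $\phi(n_1,\ldots,n_k)$ that holds for $n_1,\ldots,n_k\ge1$ iff $\rho=\sigma_1^{n_1}\cdots\sigma_k^{n_k}$ is fireable from empty channels.
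\end{prop}
\begin{proof}
We express (a) and (b) for one channel $\ch$, and take the conjunction over all channels. Let $x_i=x^{\sigma_i}_\ch$, $y_i=y^{\sigma_i}_\ch$ and $N=\max_i|\sigma_i|$, and use the notation of Lemma~\ref{lem:first}. Thus $X=x^\rho_\ch$ and $Y=y^\rho_\ch$. Note that $\alpha_i$, $\beta_i$, $|X|$ and the $2kN^2$ expressions listed in $H$ are linear terms in $n_1,\ldots,n_k$.

\emph{Condition (a).} Put $\delta(\tau)=|y^\tau_\ch|-|x^\tau_\ch|$. The prefixes of $\rho$ are the words $\sigma_1^{n_1}\cdots\sigma_{i-1}^{n_{i-1}}\sigma_i^m\tau$, where $0\le m<n_i$ and $\tau$ is a prefix of $\sigma_i$. For such a prefix, (a) reads
\begin{equation}\label{eq:count}
\beta_i-\alpha_i+m\,\delta(\sigma_i)+\delta(\tau)\ \ge\ 0 .
\end{equation}
The left side is monotone in $m$. So it is enough to impose~\eqref{eq:count} for $m=0$ and for $m=n_i-1$, for each $i$ and $\tau$.

\emph{Condition (b).} Given (a), we have $|X|\le|Y|$. By Lemma~\ref{lem:first}, (b) is then equivalent to
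\begin{equation}\label{eq:match}
\bigwedge_{h\in H}\Bigl(h\ge|X|\ \lor\ \bigvee_{a\in M}\bigl(X[h]=a\ \land\ Y[h]=a\bigr)\Bigr).
\end{equation}
Here $X[h]=a$ stands for the formula
\[
\bigvee_{(i,e)\,:\,x_i[e]=a}\ \exists m\ \bigl(m<n_i\ \land\ h=\alpha_i+m|x_i|+e\bigr),
\]
and $Y[h]=a$ stands for the same formula with $y_i,\beta_i$ in place of $x_i,\alpha_i$. Every conjunction and disjunction above has polynomially many members.
\end{proof}

Before applying the formula we settle cyclicity, which needs no arithmetic.

\begin{prop}\label{prop:cyclic}
For flat FIFO machines, cyclicity can be decided in linear time.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:paths}, $(q,\w)$ is cyclic iff $\ell_q^n$ leads from $(q,\w)$ to itself for some $n\ge1$. We show that one can then take $n=1$. It therefore suffices to find $\ell_q$ by a graph search, execute it once, and compare the result with $\w$.

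Fix a channel. Let $x$ and $y$ be the words that $\ell_q$ retrieves and sends, and let $w$ and $w'$ be the contents before and after the first traversal. We have $wy^n=x^nw$ and $wy=xw'$, so $|x|=|y|$ and $|w'|=|w|$. If $x=\epsilon$, then $w'=w$. Otherwise, since $w$ is a prefix of $x^nw$, it is a prefix of $x^{2n}w$, of $x^{3n}w$, and so on, hence of $x^\omega=xxx\cdots$. So $x^nw=wy^n$ is a prefix of $x^\omega$, and so is $wy=xw'$. Thus $w$ and $w'$ are prefixes of $x^\omega$ of the same length, and $w'=w$.
\end{proof}

\begin{prop}\label{prop:upper}
For flat FIFO machines, the eight problems listed in Section~2 are in \NP.
\end{prop}
\begin{proof}
Guess a path schema that starts at $q_0$, and prepend an unstarred factor that sends $\w_0$. In two of the cases below we also append a factor. Call the resulting factors $\sigma_1,\ldots,\sigma_k$. Let $\phi$ be the formula of Proposition~\ref{prop:formula} for them, conjoined with the admissibility of $\n$. By Lemma~\ref{lem:paths}, every finite run from $(q_0,\w_0)$ is covered by one of the finitely many guesses. After $\sigma_1^{n_1}\cdots\sigma_k^{n_k}$, the number of letters $a$ in $\ch$ is the linear form
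\[
f_{\ch,a}(\n)=\sum_{i=1}^k n_i\bigl(|y^{\sigma_i}_\ch|_a-|x^{\sigma_i}_\ch|_a\bigr).
\]

\emph{Reachability.} For control-state reachability, require the schema to end at $q$, and apply Lemma~\ref{lem:arith}(i) to $\phi$. For reachability, also append an unstarred factor that retrieves $\w$, and add the equations $f_{\ch,a}(\n)=0$ for all $\ch$ and $a$. Repeated reachability holds iff $(q,\w)$ is both reachable and cyclic, so Proposition~\ref{prop:cyclic} completes this case.

\emph{Unboundedness.} As there are finitely many schemas, $a$ is unbounded in $\ch$ iff, for some schema, $f_{\ch,a}$ is unbounded on the solutions of $\phi$. Apply Lemma~\ref{lem:arith}(ii) with $I=\emptyset$. For channel-unboundedness, guess $a$. For unboundedness, guess both $\ch$ and $a$.

\emph{Infinite runs.} By Lemma~\ref{lem:paths}, a path that visits $q$ infinitely often has the form $\pi\ell_q^\omega$, where $\pi$ is a finite path ending at $q$. It is fireable iff $\pi\ell_q^n$ is fireable for arbitrarily large $n$. So require the schema to end at $q$, append the starred factor $\sigma_k=\ell_q$ (rejecting if $q$ is on no loop), and apply Lemma~\ref{lem:arith}(ii) with $I=\{n_1,\ldots,n_{k-1}\}$ and $f=n_k$. This decides repeated control-state reachability. For non-termination, guess $q$.
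\end{proof}

\begin{prop}\label{prop:hard}
For flat FIFO machines, the same eight problems are \NP-hard.
\end{prop}
\begin{proof}
Take an instance of SAT with clauses $C_1,\ldots,C_r$, where $r\ge1$. We use one letter $a$ and initially empty channels $\ch_1,\ldots,\ch_r$. For each variable in turn, the machine chooses between two paths, one for each truth value. A path sends $a$ to every $\ch_j$ such that its value satisfies $C_j$, and is a $\mathsf{nop}$ if there is no such clause. After the last variable, the machine is in a state $p_0$. For $j=1,\ldots,r$, there is a self-loop $\ch_j?a$ on $p_{j-1}$ and a transition $p_{j-1}\xrightarrow{\ch_j?a}p_j$. Finally, $p_r$ has one self-loop, labeled $\mathsf{nop}$ for repeated reachability and $\ch_1!a$ for the other problems. This machine is flat.

If the instance is satisfiable, the machine can put a letter in every channel and then reach $p_r$ with all channels empty. Taking this configuration, the state $p_r$, the channel $\ch_1$ and the letter $a$ as targets, all eight answers are yes. If it is unsatisfiable, then some channel receives no letter, so $p_r$ is unreachable. All other loops only retrieve letters, so there are finitely many runs, each of them finite, and all eight answers are no.
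\end{proof}

Propositions~\ref{prop:cyclic}, \ref{prop:upper} and~\ref{prop:hard} together give the main theorem.

\begin{thm}[Finkel and Praveen~\cite{FP20}]\label{thm:main}
The following problems are \NP-complete for flat FIFO machines: reachability, control-state reachability, repeated reachability, repeated control-state reachability, non-termination, unboundedness, channel-unboundedness and letter-channel-unboundedness. Cyclicity is decidable in linear time.
\end{thm}

\begin{rem}
The theorem in~\cite{FP20} names the last four problems by their complements (termination, boundedness, and so on). The problems defined and proved \NP-complete there are the ones above, and their complements are co\NP-complete.
\end{rem}

\section{Complexity of Reachability with Lossy Channels}\label{sec:lossy}

In a \emph{lossy} machine, any message may vanish at any time. In a \emph{front-lossy} machine~\cite{FP20}, a retrieval $\ch?a$ may discard a prefix of the contents of $\ch$ before taking $a$, and there are no other losses. We reduce both cases to perfect channels by guessing which sends are lost.

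A \emph{thinning} of a word of actions is obtained by crossing out some of its sends. For a word of actions on one channel, a thinning is \emph{$g$-good} if
\begin{itemize}
\item the remaining word is fireable without losses from the empty channel and leaves it empty, and
\item each crossed-out send is followed by at least $g$ remaining sends.
\end{itemize}
Let $\pi$ be a path from $q_0$ to $q$. Pad it with a first factor that sends $\w_0$ and a last factor that retrieves $\w$, and let $\rho_\ch$ be the projection of the result on the channel $\ch$. Put $g_\ch=0$ for lossy machines and $g_\ch=|\w(\ch)|+1$ for front-lossy machines.\footnote{For the variant in which the front letter may vanish at any time, take $g_\ch=|\w(\ch)|$.}

\begin{lem}\label{lem:thin}
Some run along $\pi$ leads from $(q_0,\w_0)$ to $(q,\w)$ iff every $\rho_\ch$ has a $g_\ch$-good thinning.
\end{lem}
\begin{proof}
Let the crossed-out sends be those of the lost messages. The first condition says that the surviving messages are exactly those retrieved by $\pi$, in time and in order, followed by $\w(\ch)$. A lossy machine can lose any message at once, so nothing more is needed. A front-lossy machine loses a message when $\pi$ retrieves the next surviving one. There is such a retrieval iff more than $|\w(\ch)|$ surviving messages follow the lost one, which is the second condition.
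\end{proof}

Next we show that the losses can be given a short description.

\begin{lem}\label{lem:greedy}
Let $\sigma_1,\ldots,\sigma_k$ be words of actions on one channel, of length at most $N$, where $N\ge1$. If $\rho=\sigma_1^{n_1}\cdots\sigma_k^{n_k}$ has a $g$-good thinning, then it has one of the form $\tau_1^{m_1}\cdots\tau_s^{m_s}$ with $s\le7k+4g$ and all $m_r\ge1$. Here each $\tau_r$ is a thinning of some $\sigma_{i_r}^{e_r}$ with $1\le e_r\le N$, we have $i_1\le\cdots\le i_s$, and
\begin{equation}\label{eq:rounds}
n_i=\sum_{r\,:\,i_r=i}e_rm_r\qquad(1\le i\le k).
\end{equation}
\end{lem}
\begin{proof}
If the given thinning crosses out nothing, we are done. Otherwise it keeps the last $g$ sends, which we call \emph{protected}. Let $X$ be the word retrieved by $\rho$, without its last $g$ letters. It consists of at most $k$ blocks, each with a period at most $N$.

Keep the protected sends, and choose among the others greedily. Scan them from left to right with a pointer into $X$. If a send carries the letter under the pointer, keep it and advance the pointer. Otherwise, or if the pointer has passed the end of $X$, cross the send out. By induction on $h\le|X|$, the $h$-th send kept in this way exists and is no later than the $h$-th send kept by the given thinning. So the same word is sent, and no letter is sent later than before. By Lemma~\ref{lem:fire}, the new thinning is $g$-good.

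Call each copy of a $\sigma_i$ in $\rho$ a \emph{round}. A round is \emph{special} if it contains a protected send or if the pointer leaves a block of $X$ during it. There are at most $k+g$ special rounds. The others form at most $2k+g$ stretches of consecutive rounds with the same index $i$.

During a stretch, the pointer stays past the end of $X$ or stays inside one block. In the first case, all rounds are thinned alike. In the second, the offset of the pointer at the start of a round, modulo the period of the block, determines both the thinning of that round and the next such offset. There are at most $N$ offsets. Hence the thinned stretch has the form $\tau\,(\tau')^m\,\tau''$, where each of $\tau,\tau',\tau''$ covers at most $N$ rounds. Omitting the powers that cover no round, we are left with at most $(k+g)+3(2k+g)$ powers in all.
\end{proof}

\begin{thm}[\cite{FP20}; see also~\cite{Sch21}]
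For flat machines, under the lossy semantics as well as the front-lossy semantics, reachability is \NP-complete.
\end{thm}
\begin{proof}
Guess a path schema from $q_0$ to $q$, and pad it as above. For each channel $\ch$, guess the data $\tau_r,i_r,e_r$ of Lemma~\ref{lem:greedy} for the projection on $\ch$, with $g=g_\ch$. These have polynomial size. Introduce variables $m_r\ge1$ for each channel, and require that $\n$ be admissible, that~\eqref{eq:rounds} hold, and that $\tau_1^{m_1}\cdots\tau_s^{m_s}$ be $g_\ch$-good.

The last requirement is a formula. Fireability is expressed by Proposition~\ref{prop:formula}, and final emptiness by a linear equation. The last crossed-out send, if any, lies in the last copy of a known $\tau_r$, so the number of sends after it is a linear term. By Lemmas~\ref{lem:paths}, \ref{lem:thin} and~\ref{lem:greedy}, $(q,\w)$ is reachable iff some guess gives a satisfiable formula. Now apply Lemma~\ref{lem:arith}(i).

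The reduction in Proposition~\ref{prop:hard} gives hardness, since runs without losses remain available and losses cannot help to reach $p_r$.
\end{proof}

\section{Conclusion and Perspectives}

The \NP{} upper bounds for flat FIFO machines all come from the constraints~\eqref{eq:count} and~\eqref{eq:match}. Proposition~\ref{prop:formula} does not use flatness, so it also applies to the runs of an arbitrary FIFO machine along a given bounded expression of transitions, as in the bounded verification of~\cite{EGM12}. We have not revisited the separate construction in~\cite{FP20} of a counter system for model checking. It would be interesting to see whether that construction can be replaced by a similarly direct formula.

\begin{thebibliography}{99}

\bibitem{AAC17} P.~A. Abdulla, M.~F. Atig, Y.-F. Chen, B.~P. Diep, L.~Hol\'ik, A.~Rezine and P.~R\"ummer. Flatten and conquer: a framework for efficient analysis of string constraints. In \emph{PLDI 2017}, pages 602--617.

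\bibitem{BGWW97} B.~Boigelot, P.~Godefroid, B.~Willems and P.~Wolper. The power of QDDs. In \emph{SAS 1997}.

\bibitem{BH99} A.~Bouajjani and P.~Habermehl. Symbolic reachability analysis of FIFO-channel systems with nonregular sets of configurations. \emph{Theoret. Comput. Sci.}, 221:211--250, 1999.

\bibitem{BZ83} D.~Brand and P.~Zafiropulo. On communicating finite-state machines. \emph{J. ACM}, 30(2):323--342, 1983.

\bibitem{DDS15} S.~Demri, A.~K. Dhar and A.~Sangnier. Taming past LTL and flat counter systems. \emph{Inform. and Comput.}, 242:306--339, 2015.

\bibitem{Dic13} L.~E. Dickson. Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. \emph{Amer. J. Math.}, 35(4):413--422, 1913.

\bibitem{EGM12} J.~Esparza, P.~Ganty and R.~Majumdar. A perfect model for bounded verification. In \emph{LICS 2012}. arXiv:1201.3194.

\bibitem{FW65} N.~J. Fine and H.~S. Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.}, 16:109--114, 1965.

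\bibitem{FP20} A.~Finkel and M.~Praveen. Verification of flat FIFO machines. \emph{Log. Methods Comput. Sci.}, 16(4):4:1--4:29, 2020. arXiv:1908.07282.

\bibitem{KM69} R.~M. Karp and R.~E. Miller. Parallel program schemata. \emph{J. Comput. System Sci.}, 3(2):147--195, 1969.

\bibitem{LZ16} M.~Lohrey and G.~Zetzsche. Knapsack in graph groups, HNN-extensions and amalgamated products. In \emph{STACS 2016}. arXiv:1509.05957.

\bibitem{Pap81} C.~H. Papadimitriou. On the complexity of integer programming. \emph{J. ACM}, 28(4):765--768, 1981.

\bibitem{Sch21} Ph.~Schnoebelen. On flat lossy channel machines. In \emph{CSL 2021}, LIPIcs 183, pages 37:1--37:22. arXiv:2007.05269.

\bibitem{VSS05} K.~N. Verma, H.~Seidl and T.~Schwentick. On the complexity of equational Horn clauses. In \emph{CADE 2005}.

\end{thebibliography}

\end{document}
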